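\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Bridgeland stability conditions on nodal curves}
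\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space of Bridgeland stability conditions on the derived category of a nodal curve. Every stability condition extends to every one-parameter deformation of the curve. When the deformation smooths one node joining two components, we prove that the resulting map of principal components is a fibre bundle whose fibre is a plane.

We deduce that the principal component of the stability manifold of every nodal curve with $n$ irreducible components is diffeomorphic to $\R^{2n+2}$. In particular, it is contractible.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A smooth projective curve carries a single natural notion of stability for sheaves. A reducible curve carries many, and the choice among them has shaped the theory of compactified Jacobians since Oda--Seshadri \cite{OS}. For sheaves of rank~$1$ on a nodal curve the possible choices are now understood. Pagani--Tommasi \cite{PT} classified the smoothable fine compactified Jacobians by combinatorial data compatible with contractions of the dual graph, and the theory was completed in \cite{Viv,FPV}.

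In the introduction of \cite{PT}, the authors propose the problem of describing the space of \emph{Bridgeland} stability conditions \cite{Bri} of a nodal curve $X$. This is a complex manifold $\Stab(X)$ that governs the stability of all complexes of sheaves at once. We write $\Stab^\dagger(X)$ for its \emph{principal component}, the connected component that contains slope stability for all polarizations. The basic question about such a component is whether it is contractible. Our first result answers it for all nodal curves.

\begin{theorem}\label{main}
Let $X$ be a connected projective nodal curve with $n$ irreducible components, over an algebraically closed field. Then $\Stab^\dagger(X)$ is diffeomorphic to $\R^{2n+2}$. In particular, it is contractible.
\end{theorem}

The stability manifold was determined for smooth curves by Bridgeland, Okada and Macr\`i \cite{Bri,Oka,Mac}, and for irreducible singular curves by Burban--Kreu\ss ler and Liu \cite{BK,Liu}. For reducible curves, the earlier results that we know of concern Kodaira curves \cite{Kar} and categories modelled on flat surfaces \cite{HKK}. A general nodal curve is much more complicated. If a smooth rational component $C$ meets the rest of the curve in $m$ points, then $\Ext^1(\cO_C,\cO_C(-1)[1])$ has dimension~$m$, so wild quivers appear as soon as $m\geq3$ (compare \cite{TX}).

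Instead of listing chambers, we obtain Theorem~\ref{main} from a structural result. It shows that, as in \cite{PT}, the theory is governed by contractions of the dual graph.

\begin{theorem}\label{fibration}
Let $\cX$ be a family of nodal curves over $k[[t]]$, with special fibre $X$ and geometric generic fibre $X'$.
\begin{enumerate}
\item Every stability condition on $X$ induces one on $X'$. This defines a holomorphic submersion $\sm\colon\Stab(X)\to\Stab(X')$.
\item Assume that $\cX$ smooths exactly one node, and that this node joins two distinct components. Then $\sm\colon\Stab^\dagger(X)\to\Stab^\dagger(X')$ is surjective, and it is a trivial $C^\infty$ fibre bundle with fibre $\R^2$.
\end{enumerate}
\end{theorem}

Contracting the edges of a spanning tree one at a time thus presents $\Stab^\dagger(X)$ as a tower of $n-1$ bundles of simply connected Riemann surfaces. The base of the tower is $\C^2$ in genus~$0$, and $\C\times\mathbf H$ in positive genus, where $\mathbf H$ is the upper half plane.

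Part~(1) is Proposition~\ref{smoothable}. Its proof is Langton's algorithm \cite{Lan}, as adapted to complexes in \cite{AP,BLM}. Part~(2) is the main content of the paper, and it is proved in Section~\ref{sec:fibration}.

The model for Part~(2) is a cycle of $n$ rational curves. Its mirror is a torus with $n$ punctures \cite{LP}, stability conditions should be flat structures as in \cite{HKK}, and $\sm$ should be the Fadell--Neuwirth map \cite{FN} that forgets a puncture. A general nodal curve has no such surface. We show that local duality at one node is enough to recover the geometry of a moving puncture. The Harder--Narasimhan filtration of the skyscraper sheaf at the node determines a direction at each point of a fibre of $\sm$. These directions rule out loops, and deforming a stability condition only becomes easier as one follows them. The most delicate steps are Proposition~\ref{transverse} and Lemmas~\ref{branch} and~\ref{monotone}.

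Two further ideas are borrowed. The use of the filtration of a point to guide a deformation is due to Bayer--Bridgeland \cite{BB}. The reduction to the imaginary part of the central charge is due to Li \cite{Li}.

Theorem~\ref{main} also applies to fibred surfaces. Fushimi \cite[Theorem~C, Proposition~6.3]{Fus} identifies $\Stab(X)$ with the stability manifold of the category of complexes on $\cX$ supported on $X$. So the latter also has contractible principal component, for every nodal fibre. Smooth fibres and integral fibres of genus~$1$ were treated by Dutta--Vilches \cite{DV}.

We do not prove that $\Stab(X)$ is connected; see Section~\ref{sec:final}.

\section{Notation}

We work over an algebraically closed field $k$, which will vary in the course of an induction. A \textbf{nodal curve} $X$ is always connected and projective, with irreducible components $X_1,\dots,X_n$. We write $D(X)$ for its bounded derived category of coherent sheaves. All functors are derived. The \textbf{class} of $E\in D(X)$ is
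\[
[E]=(r_1(E),\dots,r_n(E),\chi(E))\in\Lambda(X):=\Z^{n+1},
\]
where $r_j$ is the rank at the generic point of $X_j$.

\subsection{Stability conditions}
We denote by $\Stab(X)$ the space of stability conditions $\sigma=(Z,\cP)$ on $D(X)$ with $Z\colon\Lambda(X)\to\C$ that satisfy the support property: $\|[B]\|\leq C|Z(B)|$ for some $C$ and all semistable $B$. The \textbf{slope} stability conditions have heart $\operatorname{Coh}(X)$ and $Z=-\chi+\sum\zeta_jr_j$ with all $\zeta_j\in\mathbf H$. They lie in one connected component, $\Stab^\dagger(X)$.

We write $E_\phi$ for the Harder--Narasimhan (HN) factor of $E$ of phase $\phi$, and $E_{>\phi}$, $E_{(a,b]}$ and so on for the truncations. We set
\[
m_\sigma(E)=\sum_\phi|Z(E_\phi)|,\qquad h_\sigma(E)=\sum_\phi|\im Z(E_\phi)|.
\]
The function $h_\sigma$ is subadditive in triangles, by the long exact sequence of cohomology for the heart $\cP(0,1]$. So is the mass $m_\sigma$, which is proportional to the average of $h$ over all rotations of $\sigma$.

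We will use the action of $\widetilde{\operatorname{GL}}{}_2^+(\R)$ and the following standard facts \cite{Bri,Bay,Li}.
\begin{enumerate}
\item[(S1)] The map $\sigma\mapsto Z$ is a local homeomorphism. If $|W(B)|\leq c|Z(B)|$ for some $c<1$ and all semistable $B$, then the segment from $Z$ to $Z+W$ lifts to a path starting at $\sigma$.
\item[(S2)] Along a path with $\im Z$ constant, $\cP(0)$ and $\cP(0,1)$ are constant.
\item[(S3)] Semistable objects of bounded mass have finitely many classes. Stability of an object is an open condition, and semistability is a closed one.
\item[(S4)] Fix $\epsilon>0$. For $\tau$ close to $\sigma$ and all $E$, the extremal phases of $E$ for $\sigma$ and $\tau$ differ by at most $\epsilon$, and $|h_\sigma(E)-h_\tau(E)|\leq\epsilon\, m_\sigma(E)$.
\end{enumerate}
(The last inequality reduces to semistable objects by subadditivity.)

\subsection{Changing the real part}
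Write $\sigma\approx\tau$ if $\sigma$ and $\tau$ are joined by a path along which $\im Z$ is constant. In this case $h_\sigma=h_\tau$ by (S2).

Let $K(\sigma)\subset\Lambda(X)_\R$ be the set of limits $\kappa=\lim t_l[E_l]$, with $t_l>0$, $E_l\in\cP(-\epsilon_l,\epsilon_l)$ and $\epsilon_l\to0$. This is a closed convex cone, and $Z$ is real and positive on $K(\sigma)\setminus0$. Equivalently,
\begin{equation}\label{cone}
\kappa\in K(\sigma)\iff t_l[E_l]\to\kappa\ \text{ and }\ t_l\,m_\sigma(E_l)\to Z(\kappa)\ \text{ for some }t_l>0,\ E_l\in D(X).
\end{equation}
Indeed, for a sequence as on the right, the HN factors with phase far from $2\Z$ contribute nothing to the limit, and the others can be shifted by even integers.

The following is a form of the convexity result in \cite{Li}.

\begin{lemma}\label{convex}
If $\sigma\approx\tau$, then $K(\sigma)=K(\tau)$. The map $\tau\mapsto\re Z_\tau$ is a homeomorphism from the $\approx$-class of $\sigma$ to the convex set of real linear forms that are positive on $K(\sigma)\setminus0$.
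\end{lemma}

\begin{proof}
For the first claim we may assume that $\tau$ is close to $\sigma$. For small $\epsilon$, an object $E\in\cP_\sigma(-\epsilon,\epsilon)$ then lies in $\cP_\tau(-\frac12,\frac12)$. Hence $\re Z_\tau(E)\leq m_\tau(E)\leq\re Z_\tau(E)+h_\sigma(E)$, and \eqref{cone} gives $K(\sigma)\subseteq K(\tau)$. The other inclusion is symmetric.

Let $U$ be positive on $K(\sigma)\setminus0$. We show that the segment from $\re Z$ to $U$ lifts. Real and imaginary parts can be rescaled by the group action, so we may assume that $|U-Z|<cZ$ on $K(\sigma)\setminus0$, with $c<1$. For large $M$, all semistable $B$ then satisfy
\[
|U(B)-\re Z(B)|\leq c\,|\re Z(B)+iM\im Z(B)|,
\]
because the normalized classes of counterexamples would accumulate in $\pm K(\sigma)\setminus0$. Now apply (S1). Thus all segments lift, starting from any point of the class, and the second claim follows.
\end{proof}

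\section{Stability conditions are smoothable}

In this section we prove Part~(1) of Theorem~\ref{fibration}, and we recall the case of irreducible curves.

Let $\cX$, $X$ and $X'$ be as in that theorem, and let $\iota\colon X\to\cX$ be the inclusion. A \textbf{model} of $M\in D(X')$ is an object $\cM\in D(\cX)$ with geometric generic fibre $M$. Here we allow $k[[t]]$ to be replaced by its normalization in a finite extension of $k((t))$, so models always exist. The rule $[M]\mapsto[\iota^*\cM]$ identifies $\Lambda(X')$ with the sublattice of $\Lambda(X)$ where the ranks agree on the two sides of each smoothed node.

\begin{proposition}\label{smoothable}
Let $\sigma=(Z,\cP)\in\Stab(X)$. Let $\cP'(\phi)$ consist of the objects that have a model $\cM$ with $\iota^*\cM\in\cP(\phi)$. Then $\sm(\sigma):=(Z|_{\Lambda(X')},\cP')$ is a stability condition on $X'$, and every model satisfies
\begin{equation}\label{drop}
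m_{\sm(\sigma)}(M)\leq m_\sigma(\iota^*\cM),\qquad h_{\sm(\sigma)}(M)\leq h_\sigma(\iota^*\cM).
\end{equation}
The map $\sm$ is a holomorphic submersion, and it sends $\Stab^\dagger(X)$ to $\Stab^\dagger(X')$.
\end{proposition}

\begin{proof}
The support property is inherited from $\sigma$. So is the vanishing of morphisms from higher to lower phase, by Nakayama's lemma. It remains to construct HN filtrations.

Let $\cM^0$ be a model of $M\neq0$, and let $\phi$ be the largest phase of $\iota^*\cM^0$. Given $\cM^l$, set $E^l=\iota^*\cM^l$, $A^l=E^l_{\geq\phi}$ and $B^l=E^l_{<\phi}$. Let $\cM^{l+1}$ be the fibre of $\cM^l\to\iota_*B^l$. The triangle $B^l[1]\to\iota^*\iota_*B^l\to B^l$ yields a triangle
\[
B^l\to E^{l+1}\to A^l,
\]
and $E^{l+1}\to E^l$ factors through $A^l$. Hence $m_\sigma$, $h_\sigma$ and the interval spanned by the phases do not increase. Moreover, $A^{l+1}\to A^l$ is a monomorphism in the finite length category $\cP(\phi)$.

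If some $A^l$ is zero, we start again with a smaller $\phi$. By (S3) this happens finitely many times. So we may assume that all the maps $A^{l+1}\to A^l$ are isomorphisms between nonzero objects.

On the formal completion of $\cX$, take the homotopy limit $\mathcal A$ of the $\cM^l$. It is derived $t$-complete. Its reduction modulo $t$ is $\operatorname{holim}E^l\cong A^0$, so it has bounded coherent cohomology. By Grothendieck's existence theorem for complexes, we obtain a morphism $\mathcal A\to\cM^0$ in $D(\cX)$ that reduces to $A^0\to E^0$. Its cone has special fibre $B^0$, which has smaller mass and phases less than $\phi$. Induction on the mass, which is allowed by (S3), gives the HN filtration of $M$ and the inequalities \eqref{drop}.

The construction also shows that the phases of $M$ lie between the extremal phases of $\iota^*\cM$. So $\sm$ does not increase the distance between slicings, and it is continuous. In the coordinates $Z$ it is a surjective linear map. Finally, a model whose special fibre is a sheaf is itself a sheaf, so $\sm$ preserves slope stability conditions.
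\end{proof}

\begin{example}\label{irreducible}
(Irreducible curves.) We have $\Stab(\mathbf P^1)\cong\C^2$ by \cite{Oka}, whose argument does not depend on the ground field.

If $X$ is irreducible of positive genus, then $\Stab^\dagger(X)\cong\C\times\mathbf H$ is the orbit of slope stability under $\widetilde{\operatorname{GL}}{}_2^+(\R)$ (see \cite{Mac,BK,Liu}). We recall why this open orbit is closed. There are semistable sheaves of every rational slope on a smoothing of $X$, hence on $X$ by Proposition~\ref{smoothable}. At a limit point they remain semistable, so $Z$ is injective on $\Lambda(X)_\R$ by the support property. The orbit of the limit point is therefore open, and it meets the given orbit.
\end{example}

\section{Local preparation: phases at a node}\label{sec:local}

In this section we study how a stability condition interacts with a single node. The main result is Proposition~\ref{transverse}.

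From now on, $\cX$ smooths exactly one node $p$, which lies on $X_1\cap X_2$. We set
\[
\rho=r_1-r_2,\qquad\Lambda'=\Lambda(X')=\ker\rho,\qquad K_0(\sigma)=K(\sigma)\cap\Lambda'_\R,\qquad J=\cO_p,
\]
where $\cO_p$ is the skyscraper sheaf. Let $R=k[[u,v]]/(uv)$ be the completed local ring at $p$, with the branch $k[[u]]$ on $X_1$. We write $\widehat E\in D(R)$ for the completed stalk of $E$. We view $R$-modules of finite length as sheaves on $X$. Morphisms to and from their shifts can be computed either on $X$ or over $R$.

\subsection{Local duality}
The singularity category $D(R)/\operatorname{Perf}(R)$ is the stable category of maximal Cohen--Macaulay modules \cite{Buc}. It is semisimple, and the shift exchanges its two simple objects $k[[u]]$ and $k[[v]]$. We identify it with the category of $\Z/2$-graded vector spaces, with $k[[u]]$ even. This gives a cohomological functor $\Phi=\Phi^0\oplus\Phi^1$ on $D(R)$ and on $D(X)$, with
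\[
\dim\Phi^0(E)-\dim\Phi^1(E)=\rho(E).
\]
We call a morphism \textbf{essential} if it is nonzero on $\Phi^0$. Both $\Phi^0(J)$ and $\Phi^1(J)$ are lines. In particular, the composite of two essential morphisms $A\to J\to B$ is essential. The resolutions of $k$ over the two branches give essential morphisms
\begin{equation}\label{chain}
k[-1]\to k[[u]]\to k\to k[[v]][1]\to k[1].
\end{equation}
We set $T_l=k[u]/(u^l)$.

\begin{lemma}\label{duality}
Let $T$ be a shift of a module of finite length, and let $E\in D(R)$.
\begin{enumerate}
\item A graded linear map $\gamma\colon\Phi(T)\to\Phi(E)$ comes from a morphism, provided that $\Phi(f)\gamma=0$ for all $f\colon E\to T$. Dually, $\gamma\colon\Phi(E)\to\Phi(T)$ comes from a morphism, provided that $\gamma\,\Phi(f)=0$ for all $f\colon T\to E$.
\item The functor $\Phi$ is injective on $\Ext^1(k,T_l)$, and on $\Ext^j(k,M)$ for all $j$ when $M$ is $k$, $k[[u]]$ or $k[[v]]$.
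\end{enumerate}
\end{lemma}

\begin{proof}
Write $(-)^\vee=\operatorname{RHom}(-,R)$. The cone of $T^\vee\otimes E\to\operatorname{RHom}(T,E)$ computes the morphisms in the singularity category \cite[Theorem~6.2.5]{Buc}. By local duality, the $k$-dual of $T^\vee$ is $T[1]$. We obtain exact sequences, natural in $E$,
\[
\Ext^{1-j}(E,T)^*\to\Ext^j(T,E)\to\Hom(\Phi(T),\Phi(E[j]))\xrightarrow{\ \partial\ }\Ext^{-j}(E,T)^*.
\]
For $j=0$, naturality gives $\partial(\gamma)(f)=\partial(\Phi(f)\gamma)(\operatorname{id}_T)$. This proves the first half of (1). The second half follows by applying $(-)^\vee$.

If $T$ and $E$ are modules, the middle map is bijective for $j\geq2$ and surjective for $j=1$. The free resolution of $k$ gives $\dim\Ext^1(k,T_l)=2$ and $\dim\Ext^1(k,k[[u]])=1$, and these are also the dimensions of the targets. The case $j\leq0$ of (2) is clear.
\end{proof}

\subsection{Phases of vectors}
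Fix $\sigma\in\Stab(X)$. The \textbf{phase} of a nonzero vector $\xi\in\Phi^j(E)$ is the largest $\phi$ such that $\xi$ comes from $\Phi^j(E_{\geq\phi})$. It is the phase of an HN factor of $E$, and it is continuous in $\sigma$ by (S4). A morphism either kills $\xi$ or sends it to a vector whose phase is at least as large.

\begin{definition}
We let $\theta=\theta(\sigma)$ be the phase of the line $\Phi^0(J)$, and $\theta'$ that of $\Phi^1(J)$. We say that $\sigma$ is \textbf{transverse} if $\theta$ and $\theta'$ lie in the same connected component of $\R\setminus\Z$.
\end{definition}

\begin{lemma}\label{dichotomy}
Let $B\in D(X)$ satisfy $\rho(B)>0$.
\begin{enumerate}
\item There is an essential morphism $B\to J$ or $J\to B$. If $B$ is semistable, then $\phi(B)\leq\theta$ in the first case, and $\phi(B)\geq\theta$ in the second.
\item If $B$ and $B'$ are stable of equal phase, there is no pair of essential morphisms $B\to J\to B'$.
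\item There is $\epsilon>0$, depending only on $\sigma$, with the following property. If $B\in\cP(<\theta+\epsilon)$, then an essential morphism $J\to B$ induces an essential morphism $J_\theta\to B$.
\item If $B$ is stable of phase $\theta$, then it is a stable factor of $J_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{duality}(1) to a nonzero $\gamma\colon\Phi(J)\to\Phi(B)$ that kills $\Phi^1(J)$. In (2), the composite would be an isomorphism. Then $B$ would be a summand of $J$, which is indecomposable with $\rho(J)=0$. In (3), the morphism factors through $J_{\leq\theta}$, and the image of $\Phi^0(J)$ in $\Phi^0(J_{\leq\theta})$ comes from $\Phi^0(J_\theta)$. Part~(4) follows from (1), (3) and the dual of (3).
\end{proof}

For $E\in D(X)$, let $N^j_\phi(E)$ be the kernel of $\Phi^j(E_{>\phi})\to\Phi^j(E)$.

\begin{lemma}\label{kernel}
Assume that $\widehat E$ is a shift of $k$, $k[[u]]$ or $k[[v]]$. If the interval $(\phi-1,\phi]$ meets $\theta+j+2\Z$ or $\theta'+j+1+2\Z$, then $N^j_\phi(E)=0$.
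\end{lemma}

\begin{proof}
Choose a shift $T$ of $J$ such that the line $\Phi^j(T)$ has phase in $(\phi-1,\phi]$, and let $\xi\in N^j_\phi(E)$. Every morphism $E_{>\phi}\to T$ vanishes on $\Phi^j$. By Lemma~\ref{duality}(1), there is $f\colon T\to E_{>\phi}$ that sends a generator of $\Phi^j(T)$ to $\xi$ and kills $\Phi^{j+1}(T)$. The composite $T\to E$ is zero by Lemma~\ref{duality}(2). So $f$ factors through $E_{\leq\phi}[-1]$, whose phases are at most $\phi-1$. Hence $\xi=0$.
\end{proof}

\begin{corollary}\label{positive}
We have $\rho(J_\theta)\geq0$. If $\rho(J_\theta)=0$ or $\rho(J_{\theta'})=0$, then $\theta=\theta'$.
\end{corollary}

\begin{proof}
For small $\epsilon>0$ we have $N^0_\theta(J)=N^1_{\theta-\epsilon}(J)=0$. Therefore
\[
\rho(J_\theta)=\rho(J_{>\theta-\epsilon})-\rho(J_{>\theta})=e+\dim N^0_{\theta-\epsilon}(J)+\dim N^1_\theta(J),
\]
where $e=0$ if $\theta=\theta'$, and $e=1$ otherwise. For $J_{\theta'}$, exchange the two branches.
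\end{proof}

\subsection{Deforming objects}
Complexes on $X$ can be obstructed in the family $\cX$. We now show that transversality removes the obstructions that matter to us.

\begin{proposition}\label{transverse}
If $\sigma$ is transverse, then $K_0(\sigma)\subseteq K(\sm(\sigma))$.
\end{proposition}

\begin{proof}
Shifting $\sigma$ multiplies both cones by the same sign. So we may assume that $\theta,\theta'\in(\epsilon,1-\epsilon)$ for some $\epsilon>0$. In Steps 2--4 we fix $E\in\cP(-\epsilon,\epsilon)$.

\emph{Step 1. If $T$ is a module of finite length, then all nonzero vectors of $\Phi^j(T)$ have phase in $(\epsilon,1-\epsilon)$.}

Let $A=J_{>\epsilon}$. By Lemma~\ref{kernel}, the map $\Phi(A)\to\Phi(J)$ is bijective. If $A=J$, then $T\in\cP(>\epsilon)$ and the lower bound is clear.

Otherwise, we claim that every composite $T\to A\to J$ is zero. If not, it is a surjection, say with kernel $T'$. The projection $J\to Q$ to the last HN factor vanishes on $T$, so it factors through $T'[1]$. This is impossible, because $T'$ is an iterated extension of copies of $J$, so the phases of $T'[1]$ exceed that of $Q$.

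Thus $\Phi$ kills all morphisms $T\to A$. By Lemma~\ref{duality}(1), every graded map $\Phi(A)\to\Phi(T)$ comes from a morphism. This gives the lower bound. The upper bound is dual, with $J_{<1-\epsilon}$ in place of $A$.

\emph{Step 2. We have $\widehat E\cong M\oplus P$, where $M=k[[u]]^a\oplus k[[v]]^b$ and $P$ is perfect.}

By Step~1, the functor $\Phi$ kills all morphisms $T\to E$ and $E\to T[-1]$. So all graded maps $\Phi(E)\to\Phi(T)$ and $\Phi(T[-1])\to\Phi(E)$ come from morphisms.

Let $\gamma\colon\Phi(E)\to\Phi(k[[u]])$ be a graded map. The morphisms $E\to T_l$ that induce the composite of $\gamma$ with $\Phi(k[[u]])\to\Phi(T_l)$ form an inverse system of nonempty affine spaces of finite dimension. Its limit is nonempty, so $\gamma$ comes from a morphism $\widehat E\to k[[u]]$. The same argument applied to $\widehat E^\vee$ lifts every graded map $\Phi(k[[u]])\to\Phi(E)$. Both statements also hold for $k[[v]]$.

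Choose $M$ with $\Phi(M)\cong\Phi(E)$, and lift this isomorphism and its inverse. The composite $M\to\widehat E\to M$ is the identity modulo $(u,v)$, hence invertible. The complement $P$ is perfect because $\Phi(P)=0$.

\emph{Step 3. The complex $P$ is a direct sum of shifts of $R$.}

Represent $P$ by a minimal free complex, and suppose that its differential is nonzero, say modulo $v$. Then some morphism $f\colon P[j]\to k$ does not lift to some $T_{l+1}$. In other words $cf\neq0$, where $c\in\Ext^1(k,T_l)$ is the class of $T_{l+1}$. Extend $f$ by zero on $M[j]$, and form the triangle
\[
J[-1]\to G\to E[j]\xrightarrow{\ f\ }J.
\]
Then $\widehat G=M[j]\oplus G'$, and $\Phi(J[-1])$ maps isomorphically onto $\Phi(G')$.

We claim that no nonzero homogeneous vector $\xi\in\Phi(J[-1])$ has phase greater than $\epsilon$ in $G$. Suppose that its image comes from $\alpha\in\Phi(G_{>\epsilon})$. If $j\leq0$, set $A=G_{>\epsilon}$. If $j\geq1$, let $A$ be the fibre of $G_{>\epsilon}\to E[j]$. In both cases $A\in\cP(>-\epsilon)$, the vector $\alpha$ lifts to $\Phi(A)$, and $A\to G$ lifts to $J[-1]$. So $\xi$ has phase greater than $-\epsilon$ in $J[-1]$. This contradicts $\theta,\theta'<1-\epsilon$.

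By the claim and Step~1, the functor $\Phi$ kills all morphisms $T_l\to G'$. By Lemma~\ref{duality}(1), there is a morphism $G'\to T_l$ whose restriction to $k[-1]$ induces $\Phi(c[-1])$. By Lemma~\ref{duality}(2), this restriction equals $c[-1]$. Hence $cf=0$, a contradiction.

\emph{Step 4. After adding $|\rho(E)|$ copies of $\cO_{X_1}$ or $\cO_{X_2}$, the object $E$ lifts to $\cX$.}

Since $\rho(E)=a-b$, the addition achieves $a=b$. After a base change, $\cX$ has local equation $uv=t^e$ with $e\geq2$. The ideal $(u,t)$ of $X_2$ in $\cX$ is flat over $k[[t]]$, and its special fibre at $p$ is $k[[u]]\oplus k[[v]]$. Complexes with isomorphic completed stalks are Zariski locally isomorphic. So there is an affine open $V\ni p$, meeting every component and containing no other node, on which $E$ is a sum of shifted sheaves that are locally free away from $p$ and lift flatly to the formal completion $\widehat\cX$.

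Let $W$ be the complement in $X$ of $p$ and of one point of $V$ on each component. It is affine and none of its nodes is smoothed, so $\widehat\cX$ is a trivial deformation over $W$. Thus $E|_W$ lifts by pullback. Over the affine scheme $V\cap W$, both lifts are sums of shifted vector bundles, so the identification of their reductions lifts. We glue the two lifts and apply Grothendieck's existence theorem.

\emph{Step 5. Conclusion.}

Let $\kappa=\lim t_l[E_l]\in K_0(\sigma)$, with $E_l\in\cP(-\epsilon_l,\epsilon_l)$. Since $t_l\rho(E_l)\to0$, the summands added in Step~4 do not change the limits in \eqref{cone}. By \eqref{drop}, the generic fibres of the lifts satisfy \eqref{cone} for $\sm(\sigma)$.
\end{proof}

\section{The fibres as flat surfaces}\label{sec:flat}

A \textbf{leaf} is a connected component of a fibre of $\sm$, or equivalently of a fibre of $\sigma\mapsto Z|_{\Lambda'}$. In this section we study the direction $e^{i\pi\theta}$ on a leaf.

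We write $\sigma+z$ for the stability condition with central charge $Z-z\rho$ obtained by lifting the straight segment, when this lift exists. So $z$ is a local coordinate on the leaf. If $\rho(B)>0$, then the central charge of $B$ vanishes at $z=Z(B)/\rho(B)$. We call this number the \textbf{hole} of $B$.

We say that $\sigma$ is \textbf{generic} if $\im Z(w)\neq0$ for all $w\in\Lambda(X)\setminus\Lambda'$. On a vertical segment, all but countably many points are generic. At a generic point, stable objects of integer phase have $\rho=0$. So the truncations of a given $E$ at the integers are locally constant on the leaf, and
\begin{equation}\label{derivative}
\frac{d}{dy}\Big|_{y=0}h_{\sigma+iy}(E)=-\sum_{j\in\Z}(-1)^j\rho(E_{(j,j+1]}).
\end{equation}

\begin{remark}\label{symmetry}
From Section~\ref{sec:local}, this section only uses Lemma~\ref{dichotomy} and Corollary~\ref{positive}. These remain valid in the opposite category, with $\Phi$ dualized, phases negated and $z$ conjugated. They also remain valid when all phases are increased by $1$, which negates $z$. So we may argue by symmetry in either axis of the $z$-plane. We may also change all phases by an even integer.
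\end{remark}

\subsection{Rays}
Consider the abelian category $\mathcal B=\cP(-\frac12,\frac12]$ and its torsion class $\cP[0,\frac12]$. A nonzero object of $\cP[0,\frac12]$ is \textbf{minimal} if it has no nonzero proper subobject in $\cP[0,\frac12]$. A minimal object is stable, and every nonzero morphism to it from an object of $\cP[0,\frac12]$ is surjective. By (S3), every object of $\cP[0,\frac12]$ has a finite filtration with minimal factors. Again by (S3), we have:
\begin{equation}\label{gap}
\parbox{0.84\textwidth}{for each $A\in\cP(0)$ there is $\epsilon>0$ such that every quotient of $A$ in $\mathcal B$ that lies in $\cP(-\epsilon,\epsilon)$ lies in $\cP(0)$.}
\end{equation}

\begin{lemma}\label{ray}
Let $\ell\in(0,\infty]$ be the minimum of $|Z(B)|/\rho(B)$ over the stable objects $B$ of phase $\theta$ with $\rho(B)>0$. Then the ray $\sigma+se^{i\pi\theta}$, $s\geq0$, is defined exactly for $s<\ell$.
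\end{lemma}

\begin{proof}
There are finitely many such $B$, by Lemma~\ref{dichotomy}(4). Rotate so that $\theta=0$. By (S2), the ray cannot reach $\ell$. By Lemma~\ref{convex}, it remains to show that $s\rho\leq Z$ on $K(\sigma)$ for all $0<s<\ell$. By symmetry, it is enough to find $M$ such that
\[
s\rho(B)\leq\re Z(B)+M\im Z(B)
\]
for all minimal $B$. This is clear if $\rho(B)\leq0$ or $\phi(B)=0$.

In the remaining case, Lemma~\ref{dichotomy}(1) gives an essential morphism $J\to B$. If $\phi(B)$ were small, then $B$ would be a quotient of $J_\theta$, by Lemma~\ref{dichotomy}(3) and minimality. This contradicts \eqref{gap}. So $\phi(B)$ is bounded away from $0$, and the support property provides $M$.
\end{proof}

\begin{definition}
We say that $\sigma$ is \textbf{flat} if $\theta\in\Z$ and no stable $B$ of phase $\theta$ has $\rho(B)>0$. We say that $\sigma$ \textbf{points up} in the following cases, where $B$ is stable of phase $\theta$ with $\rho(B)>0$:
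\begin{enumerate}
\item $\theta\in(0,1)+2\Z$;
\item $\theta$ is an even integer, and there is an essential morphism $B\to J$;
\item $\theta$ is an odd integer, and there is an essential morphism $J\to B$.
\end{enumerate}
If $\sigma$ is not flat and does not point up, we say that it \textbf{points down}.
\end{definition}

By Lemma~\ref{dichotomy}(1),(2), these conditions do not depend on the choice of $B$, and reflection in the real axis exchanges up and down. By (S2), they only depend on the $\approx$-class of $\sigma$.

\begin{lemma}\label{nearby}
If $\sigma$ points up, then $\theta(\sigma-iy)\in(0,1)+2\Z$ for small $y>0$. If $\sigma$ is flat, then all stable factors of $J_\theta$ have $\rho=0$, and $\sigma+z$ is flat for small $z$.
\end{lemma}

\begin{proof}
For the first claim, we may assume by symmetry that $\theta=0$ and that $B\to J$ is essential. At $\sigma-iy$, the object $B$ is stable of positive phase, so $\theta(\sigma-iy)>0$.

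If $\sigma$ is flat, the stable factors of $J_\theta$ have $\rho\leq0$, hence $\rho=0$ by Corollary~\ref{positive}. So they remain stable of the same phase on a neighbourhood in the leaf, where $\theta$ and $J_\theta$ are constant. We conclude by Lemma~\ref{dichotomy}(4).
\end{proof}

\subsection{Branching}
The next result describes what happens when a horizontal line in a leaf breaks into several lines as it moves upwards.

\begin{lemma}\label{branch}
Let $\sigma\not\approx\tau$ be two points of a leaf such that $\sigma-iy\approx\tau-iy$ for all small $y>0$. Then at least one of them points down.
\end{lemma}

\begin{proof}
We may assume that $Z_\tau=Z_\sigma-\ell\rho$ with $\ell>0$. By Lemma~\ref{convex}, for small $y_0$ the rectangle $D=[0,\ell]+i[-y_0,0)$ lifts to a family $\sigma_z$ in the leaf. This family tends to $\sigma$ at $0$ and to $\tau$ at $\ell$.

Suppose that neither $\sigma$ nor $\tau$ points down, and normalize so that $\theta(\sigma)\in[0,1]$. By Lemma~\ref{nearby} and (S2), either $\theta$ is a constant integer on $D$, or it takes values in $(0,1)$ there. In particular $\theta(\tau)\in[0,1]$.

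We first find a ray, as in Lemma~\ref{ray}, that ends at a point $b\in(0,\ell)$. If $\theta(\sigma)=0$, take the ray at $\sigma$. It stops before $\ell$, because $\sigma\not\approx\tau$. If $\theta(\tau)=1$, take the ray at $\tau$.

Otherwise $\theta(\sigma)>0$, $\theta(\tau)<1$, and $\theta\in(0,1)$ on $D$. There is $b\in(0,\ell)$ such that $\sigma_z$ has no limit along any segment of $D$ that ends at $b$. Indeed, a limit would extend the family to a neighbourhood of $b$, and the whole top side cannot lift. The line through $s-iy$ in the direction of its ray meets the real axis at $s+y\cot\pi\theta(\sigma_{s-iy})$. For small $y$, this number is less than $b$ at $s=0$ and greater than $b$ at $s=\ell$. So some ray ends at $b$.

In all cases, Lemma~\ref{ray} gives an object $B$ with $\rho(B)>0$ and hole $b$ that is stable of phase in $(0,1)$ at some point of $D$. We claim that $B$ is stable on all of $D$. Let $z\in D$ be in the closure of its stable locus. The stable factors $B_j$ of $B$ at $z$ have central charges $c_j(b-z)$, with $\sum c_j=\rho(B)$. By (S2), they remain semistable along the segment $[z,b)\subset D$, which forces $c_j\geq\rho(B_j)$. Summing, we find $c_j=\rho(B_j)$ for all $j$. So the $B_j$ have equal phases on a neighbourhood of $z$, and there can only be one of them. This proves the claim.

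Thus $B$ is semistable of phase $0$ at $\sigma$, and of phase $1$ at $\tau$. By Lemma~\ref{dichotomy}(1) and reflection in the imaginary axis, we may assume that there is an essential morphism $B\to J$. Then $\theta(\tau)=1$. Some $\tau$-stable factor $B'$ of $B$ satisfies $|Z_\tau(B')|\leq(\ell-b)\rho(B')$. So $\rho(B')>0$, and the hole of $B'$ lies in $[b,\ell)$. Since $\tau$ does not point down, there is an essential morphism $J\to B'$.

At $\tau-iy$, for small $y>0$, both $B$ and $B'$ are stable. The position of the holes gives $\phi(B')\leq\phi(B)$, while the essential morphisms give $\phi(B)\leq\theta\leq\phi(B')$. This contradicts Lemma~\ref{dichotomy}(2).
\end{proof}

\subsection{Monotonicity of the cone}
We now show that the cone $K_0$ can only shrink as one moves in the direction in which $\sigma$ points.

\begin{lemma}\label{monotone}
If $\sigma$ does not point down, then $K_0(\sigma)\subseteq K_0(\sigma-iy)$ for all small $y>0$.
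\end{lemma}

\begin{proof}
Normalize so that $\theta(\sigma)\in[0,1]$. A subscript $y$ will refer to $\sigma-iy$. By (S2), the categories $\mathcal B$ and $\cP[-\frac12,\frac12]$ do not depend on $y$.

\emph{Claim. There are $C,y_0>0$ such that the following holds for $0<y<y_0$. If $B\in\cP_y[0,\frac12]$ is minimal and $\rho(B)>Ch_y(B)$, then $\phi_y(B)<\frac12$ and there is an essential morphism $B\to J$.}

Fix a small $\epsilon>0$. For large $C$ and small $y_0$, the support property and (S4) give $\phi_y(B)<\epsilon$ and $B\in\cP_\sigma(-\epsilon,\epsilon)$. Suppose that there is no essential morphism $B\to J$. Then there is an essential morphism $J\to B$, so $\theta(\sigma)<\epsilon$. Since $\epsilon$ is small, this means $\theta(\sigma)=0$.

If $\sigma$ is flat, set $A=J_\theta$. If $\sigma$ points up, fix a $\sigma$-stable $A$ of phase $0$ with $\rho(A)>0$ and an essential morphism $A\to J$. In both cases $A\in\cP_y[0,\frac12]$, and we obtain a nonzero morphism $A\to B$. It is surjective by minimality. By \eqref{gap}, $B$ is a quotient of $A$ in $\cP_\sigma(0)$. In the first case this gives $\rho(B)=0$, and in the second it gives $B\cong A$. Both are contradictions, and the claim is proved.

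Now let $w$ be the class of an object of $\cP[-\frac12,\frac12]$, and set
\[
H(y)=\min\{h_y(E):\ E\in\cP[-\tfrac12,\tfrac12],\ [E]=w\}.
\]
These objects satisfy $m_y(E)\leq\re Z(w)+h_y(E)$. So the minimum exists by (S3), and $H$ is continuous by (S4).

Let $y\in(0,y_0)$ be generic, and let $E$ attain the minimum. Let $E^+=E_{>0}$ and $E^-=E_{\leq0}$, with truncations taken at $y$. By \eqref{derivative}, the derivative of $h_y(E)$ is
\[
\rho(E^+)-\rho(E^-)=2\rho(E^+)-\rho(w)=2\rho(E^-[1])+\rho(w).
\]
We show that this is at most $2CH(y)+|\rho(w)|$. Otherwise $\rho(E^+)>Ch_y(E^+)$ and $\rho(E^-[1])>Ch_y(E^-)$. Replace $E$ by the sum of the minimal factors of $E^+$ and of the symmetrically defined factors of $E^-$. This changes neither its class nor $h_y$.

By the claim and its reflection in the imaginary axis, $E$ now has stable summands $B^+$ and $B^-$ with essential morphisms $B^+\to J\to B^-[1]$. By genericity, their phases lie in $(0,\frac12)$ and $(-\frac12,0)$ respectively. The composite defines a nonsplit extension $0\to B^-\to G\to B^+\to0$ in $\mathcal B$. Every subobject of $G$ has $\im Z_y$ less than $\im Z_y(B^+)$, since equality would split the sequence. Therefore
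\[
h_y(G)=2\im Z_y(G_{>0})-\im Z_y(G)<h_y(B^+)+h_y(B^-),
\]
which contradicts the choice of $E$.

So, outside a countable set, the upper right derivative of $H$ is at most $2CH+|\rho(w)|$. By Gronwall's inequality,
\[
H(y)\leq e^{2Cy}\bigl(H(0)+y|\rho(w)|\bigr).
\]
Let $\kappa=\lim t_l[E_l]\in K_0(\sigma)$, with $E_l\in\cP(-\epsilon_l,\epsilon_l)$. Then $t_lh_0(E_l)\to0$ and $t_l\rho(E_l)\to0$. Hence there are $E'_l\in\cP[-\frac12,\frac12]$ with $[E'_l]=[E_l]$ and $t_lh_y(E'_l)\to0$. By \eqref{cone}, we have $\kappa\in K(\sigma-iy)$.
\end{proof}

\section{From one leaf to another}

In this section we compare leaves whose central charges on $\Lambda'$ have the same imaginary part. The main result is Proposition~\ref{linked}.

Let $\cT=\Stab(X)/{\approx}$. The quotient map is open, and $\im Z$ is a local homeomorphism on $\cT$. Let $\cT(F)\subset\cT$ be the image of a leaf $F$. By Lemma~\ref{convex}, this is the space of maximal horizontal lines in $F$. It is a connected manifold of dimension~$1$, in general not Hausdorff. The \textbf{height} $\im z$ is a local coordinate on it.

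Two distinct points of $\cT(F)$ of equal height are \textbf{adjacent from below} if the local sections of the height through them agree at all slightly smaller heights. Adjacency from above is defined in the same way.

\begin{definition}
A \textbf{zigzag} is a finite sequence of paths in $\cT(F)$, called legs, that are alternately ascending and descending. A leg is either strictly monotone in height or constant. The end of each leg must be adjacent to the start of the next one: from above if the leg ascends, and from below if it descends. A zigzag is \textbf{trivial} if it consists of one constant leg.
\end{definition}

\begin{lemma}\label{zigzag}
Any two points of $\cT(F)$ are joined by a zigzag. For any point $a\in\cT(F)$, the leaf $F$ is simply connected if and only if every zigzag from $a$ to $a$ is trivial.
\end{lemma}

\begin{proof}
Any two points are joined by a finite chain of monotone paths, so it is enough to append one such path to a zigzag. Assume that the last leg ascends. An ascending path just prolongs it.

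Compare a descending path with the last leg on their common interval of heights. If they differ somewhere, there is a greatest height where they do. We cut both at that height, and obtain a new leg. If they agree, we cancel the common part. Whatever remains of the path then prolongs the previous descending leg, or forms the only leg if there is no previous one. This proves the first claim.

If $F$ is simply connected, each horizontal line separates it into an upper and a lower side. To each position on a zigzag, attach the side towards which its leg is heading. This side contains all later positions, as one checks along a leg and at a turn. So a nontrivial zigzag cannot be closed.

If $F$ is not simply connected, take two lifts to the universal cover of a point of $a$. They lie on distinct horizontal lines, which we join by a zigzag as above. Adjacent lines have distinct images in $F$, since otherwise a closed rectangle joining them would map to $F$ and lift. So the image is a nontrivial closed zigzag.
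\end{proof}

A position on a zigzag is \textbf{backward} if it lies on an ascending leg and points down, or on a descending leg and points up.

\begin{lemma}\label{backward}
On a zigzag, every position that follows a backward position is backward.
\end{lemma}

\begin{proof}
At a turn, this is Lemma~\ref{branch} or its reflection. Consider an ascending leg. By the reflection of Lemma~\ref{nearby}, the positions just after one that points down also point down. If the claim failed, there would thus be a first later position that does not point down. By Lemma~\ref{nearby}, the positions just before it would not point down either, a contradiction. Descending legs are symmetric.
\end{proof}

For a real linear form $U$ on $\Lambda'$, let $\cT_U\subset\cT$ be the open set of classes that contain a stability condition with $\re Z|_{\Lambda'}=U$. By Lemma~\ref{convex} and the separation theorem for convex cones,
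\begin{equation}\label{extend}
[\sigma]\in\cT_U\iff U>0\ \text{ on }\ K_0(\sigma)\setminus0.
\end{equation}
We say that two leaves $F$ and $G$ are \textbf{linked} if $\cT(F)\cap\cT(G)\neq\emptyset$.

\begin{proposition}\label{linked}
Let $F$ and $G$ be linked leaves.
\begin{enumerate}
\item No other leaf with the same central charge on $\Lambda'$ as $G$ is linked to $F$.
\item If $G$ is simply connected, then so is $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the real part of the central charge of $G$ on $\Lambda'$. We claim that a zigzag in $\cT(F)$ with both endpoints in $\cT_U$ lies in $\cT_U$.

By Lemma~\ref{monotone} and \eqref{extend}, a point that does not point down lies in $\cT_U$ as soon as the points just below it do. The reflected statement also holds. Since $\cT_U$ is open, membership in $\cT_U$ therefore propagates along legs and across turns, as long as the positions reached are not backward. By Lemma~\ref{backward}, this covers all positions that are not backward. The remaining ones form an initial part of the reversed zigzag, on which they are not backward. This proves the claim.

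With short detours at its turns, such a zigzag becomes a path in $\cT(F)\cap\cT_U$. This set is partitioned into open subsets by the $\cT(G')$, where $G'$ runs over the leaves with the same central charge on $\Lambda'$ as $G$. So the zigzag lies in a single $\cT(G')$. By Lemma~\ref{zigzag}, this proves (1). It also shows that a closed zigzag in $\cT(F)$ based at a point of $\cT(G)$ is a zigzag in $\cT(G)$. This proves (2).
\end{proof}

\section{The fibration theorem}\label{sec:fibration}

In this section we prove Theorem~\ref{main} and Part~(2) of Theorem~\ref{fibration}. The argument has three parts. We fix smooth points $q_1\in X_1$ and $q_2\in X_2$ of $X$, and set $L=\cO_X(q_1-q_2)$. Tensoring by $L$ acts on $\Stab(X)$, and it changes $Z$ into $Z-Z(J)\rho$.

\subsection{First part: the leaves are planes}

\begin{proposition}\label{planes}
For every $\sigma\in\Stab^\dagger(X)$, the leaf through $\sigma$ is simply connected and contains $\sigma\otimes L$.
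\end{proposition}

\begin{proof}
First let $\sigma$ be a slope stability condition. Then $\sigma\otimes L=\sigma+(-1)$ lies on its horizontal line. Moreover $\sigma$ is flat, because $\theta=1$ and $\cP(1)$ consists of sheaves of finite length. Apply Lemma~\ref{backward} to a zigzag from $[\sigma]$ to itself, and to its reverse. This shows that all its positions are flat. By Lemma~\ref{branch} it has no turns, so it is trivial. By Lemma~\ref{zigzag}, the leaf is simply connected.

Next suppose that the statement holds for $\sigma$, and let $\tau\approx\sigma$. The leaves of $\tau$ and $\tau\otimes L$ are both linked to the leaf of $\sigma$, because $\tau\otimes L\approx\sigma\otimes L$. By Proposition~\ref{linked}, they coincide and are simply connected. The statement is also invariant under rotation. Any two points of $\Stab^\dagger(X)$ are joined by a chain of segments on which $\re Z$ or $\im Z$ is constant, so the result follows.
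\end{proof}

\subsection{Second part: the leaves contain transverse points}

Let $q\in X'$ be a point that specializes to $q_1$. For $\sigma'\in\Stab(X')$, set
\[
\bar h(\sigma')=\limsup_{l\to\infty}\,h_{\sigma'}(\cO_{lq})/l.
\]
By subadditivity and the support property, $m_{\sigma'}(\cO_{lq})/l$ lies between two positive constants. So $\bar h$ is continuous, by (S4). Moreover, $\bar h$ vanishes on at most one rotation of $\sigma'$ up to shift, because $m$ is bounded by a multiple of the sum of the functions $h$ for two different directions.

\begin{proposition}\label{exists}
Let $\sigma\in\Stab^\dagger(X)$ satisfy $\bar h(\sm(\sigma))>0$. Then the leaf $F$ through $\sigma$ contains a transverse stability condition.
\end{proposition}

\begin{proof}
Assume that it does not. For a line bundle $N$ on $X$, set $E_1=N|_{X_1}$ and $E_2=N|_{X_2}[1]$, and consider the continuous function $f_N=h(E_1)+h(E_2)$ on $\cT(F)$.

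We claim that the derivative of $f_N$ with respect to the height is at most $0$ at each generic point that does not point down. For $a=1,2$, the space $\Phi(E_a)$ is an even line. Let $\beta_a$ be its phase. By \eqref{chain},
\[
\theta'-1\leq\beta_1\leq\theta\leq\beta_2\leq\theta'+1.
\]
By \eqref{derivative}, the derivative of $h(E_a)$ is
\begin{equation}\label{slope}
(-1)^{\lceil\beta_a\rceil}-2\sum_{j\in\Z}(-1)^j\bigl(\dim N^0_j(E_a)-\dim N^1_j(E_a)\bigr).
\end{equation}

Suppose first that $\theta$ or $\theta'$ is an integer. By genericity and Corollary~\ref{positive}, we have $\theta=\theta'$. By Lemma~\ref{kernel}, all the spaces $N^j_\phi(E_a)$ vanish. So the HN factor of $E_a$ of phase $\beta_a$ has $\rho=1$, and $\beta_a\notin\Z$ by genericity. Thus $\beta_1\in(\theta-1,\theta)$ and $\beta_2\in(\theta,\theta+1)$, and the two derivatives cancel.

Otherwise we may assume that $\theta\in(0,1)$. By Lemma~\ref{kernel}, we have $N^0_j=0$ for odd $j$ and $N^1_j=0$ for even $j$. So the sum in \eqref{slope} is nonnegative. As the point is not transverse, either $\theta'>1$ or $\theta'<0$. Accordingly $\beta_1$ or $\beta_2$ lies in $(0,1)$. The corresponding derivative is at most $-1$, and the other is at most $1$. This proves the claim.

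The reflected claim follows by shifting. Hence $f_N$ does not increase along the part of a zigzag that is not backward. (It takes equal values at adjacent points, by continuity.)

By Proposition~\ref{planes}, for every $l>0$ there is a zigzag from $[\sigma]$ to $[\sigma\otimes L^l]$. By Lemma~\ref{backward}, it has a position $[\tau]$ such that no earlier position is backward and all later ones are. Approaching $[\tau]$ from the two ends, we obtain
\[
f_{\cO}(\tau)\leq f_{\cO}(\sigma),\qquad f_{L^l}(\tau)\leq f_{L^l}(\sigma\otimes L^l)=f_{\cO}(\sigma).
\]
The exact sequence $0\to\cO_{X_1}\to L^l|_{X_1}\to\cO_{lq_1}\to0$ and \eqref{drop} now give
\[
h_{\sm(\sigma)}(\cO_{lq})\leq h_\tau(\cO_{lq_1})\leq2f_{\cO}(\sigma).
\]
The right-hand side does not depend on $l$, which contradicts $\bar h(\sm(\sigma))>0$.
\end{proof}

\subsection{Third part: Conclusion}

Let $\mathcal L$ be the space of leaves in $\Stab^\dagger(X)$, with the quotient topology. It is connected. Since $\sm$ is a submersion, the induced map $\mathcal L\to\Stab^\dagger(X')$ is a local homeomorphism.

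\begin{proposition}\label{covering}
The map $\mathcal L\to\Stab^\dagger(X')$ is a covering map.
\end{proposition}

\begin{proof}
Fix $\sigma'_0\in\Stab^\dagger(X')$. After a rotation, we may assume that $\bar h$ is positive at $\sigma'_0$ and at its rotation by a right angle. Choose a neighbourhood $\mathcal U$ on which this remains true, and which $(\re Z,\im Z)$ identifies with a product of convex open sets.

We claim that a segment in $\mathcal U$ with constant $\im Z$, say from $\sigma'$ to $\tau'$, lifts uniquely to $\mathcal L$ starting from any leaf $F$ over $\sigma'$.

For existence, choose a transverse $\sigma\in F$, using Proposition~\ref{exists}. The form $U=\re Z_{\tau'}$ is positive on $K(\sigma')\setminus0$ by Lemma~\ref{convex}. So it is positive on $K_0(\sigma)\setminus0$, by Proposition~\ref{transverse}. By \eqref{extend} and Lemma~\ref{convex}, the segment lifts to a segment in $\Stab^\dagger(X)$ starting at $\sigma$.

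For uniqueness, let $F_s$ and $G_s$ be two continuous lifts. They agree on an open set of parameters. Let $s_0$ be in its closure. For $s$ close to $s_0$, the leaf $F_s$ is linked to $F_{s_0}$, and $G_s$ is linked to $G_{s_0}$. Choosing $s$ with $F_s=G_s$, we get $F_{s_0}=G_{s_0}$ from Proposition~\ref{linked}(1). This proves the claim.

By rotation, the claim also holds for segments with constant $\re Z$. Each point of $\mathcal U$ is reached from $\sigma'_0$ by one segment of the first kind followed by one of the second. Lifting these paths gives a section over $\mathcal U$ through each leaf over $\sigma'_0$. The sections are continuous, because a lifted path can be perturbed and lifts are unique. Lifting the reversed paths shows that every leaf over $\mathcal U$ lies on exactly one section.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{fibration}]
Part~(1) of Theorem~\ref{fibration} is Proposition~\ref{smoothable}. We prove the rest by induction on $n$, over all algebraically closed fields at once. The case $n=1$ is Example~\ref{irreducible}.

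Let $n\geq2$. The nodes of a nodal curve can be smoothed independently, so a family $\cX$ as in Theorem~\ref{fibration}(2) exists. For any such family, $X'$ has $n-1$ components. By induction, $\Stab^\dagger(X')$ is diffeomorphic to $\R^{2n}$. The connected covering of Proposition~\ref{covering} is therefore a homeomorphism. In other words, $\sm\colon\Stab^\dagger(X)\to\Stab^\dagger(X')$ is surjective, and each of its fibres is a single leaf.

By Proposition~\ref{planes}, each fibre is a simply connected surface immersed in $\C$, hence diffeomorphic to $\R^2$. A surjective submersion whose fibres are all diffeomorphic to $\R^2$ is a locally trivial fibre bundle, by Meigniez \cite[Corollary~31]{Mei}. Since the base is contractible, the bundle is trivial. Thus $\Stab^\dagger(X)$ is diffeomorphic to $\R^{2n}\times\R^2$.
\end{proof}

\section{Final remarks and open questions}\label{sec:final}

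Everything before Section~\ref{sec:fibration} holds on every connected component of $\Stab(X)$. The principal component enters through Proposition~\ref{planes}, whose proof starts from slope stability. We close with two questions.

\begin{enumerate}
\item Is $\Stab(X)$ connected for every nodal curve? The stability manifold of a smooth projective threefold can be disconnected \cite{Nor}. A first step would be to decide whether $\sigma$ and $\sigma\otimes L$ always lie in the same leaf.
\item Does Theorem~\ref{main} hold for all reduced curves with planar singularities? Our proof relies on the singularity category of a node being semisimple, with one simple object up to shift.
\end{enumerate}

\end{document}
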